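\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of solutions with compact time spectrum to nonlinear Schr\"odinger and Klein--Gordon equations and the Riemann surface of the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

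\begin{document}
\maketitle

\begin{abstract}
We find all solutions in $L^\infty(\R,H^1)$ with compact time spectrum to the nonlinear Schr\"odinger and Klein--Gordon equations, for every continuous nonlinearity of at most critical growth which is not linear near zero. Such a solution is either a one-frequency solitary wave or a traveling solitary wave whose profile is positive, radial, and has compactly supported Fourier transform. The second case is absent for power, algebraic, and analytic nonlinearities. For smooth nonlinearities it is absent in dimensions $2$, $3$, $4$, and it does occur in every other dimension.
\end{abstract}

\section{Introduction}

We study the equations
\begin{equation}\label{eqns}
\jj\p_t u=-\Delta u+\alpha(|u|^2)u,
\qquad
-\p_t^2u=-\Delta u+m^2u+\alpha(|u|^2)u
\end{equation}
for $u:\R^n\times\R\to\C$, where $n\ge1$, $m>0$, and $\alpha$ is real and continuous, with $\alpha(0)=0$. For many $\alpha$ they have localized solutions with a single frequency \cite{Strauss,BL},
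\begin{equation}\label{standing}
u(x,t)=\phi(x)e^{-\jj\omega_0t},\qquad \phi\in H^1(\R^n,\C),\quad\omega_0\in\R.
\end{equation}
Which other localized solutions use only a bounded range of frequencies? We take the setting from Comech \cite{C19}.

\begin{definition}
The time spectrum of $u\in\mathscr S'(\R^n\times\R)$ is \emph{compact} if the distribution $\tilde u(x,\omega)=\int e^{\jj\omega t}u(x,t)\,dt$ is supported in $\R^n\times I_0$ for some compact interval $I_0$.
\end{definition}

In Section~\ref{sect-pde} we answer this question for every continuous $\alpha$ of at most energy-critical growth which does not vanish identically near zero. The last condition is necessary. Every solution in $L^\infty(\R,H^1(\R^n))$ with compact time spectrum turns out to be a solitary wave, either standing or traveling; the precise statement is Theorem~\ref{main}. The main tool is Theorem~\ref{surface} in Section~\ref{sect-tools}. It shows that if $|u|$ varies in time, then $\alpha$ has an analytic continuation whose Riemann surface is of one of two special kinds.

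\medskip\noindent{\bf Global attraction.}
The question comes from Komech's approach to long-time asymptotics \cite{K03,KK07}. In that approach one shows first that omega-limit trajectories have compact time spectrum, and then that such trajectories are solitary waves. We are concerned with the second step only.

\medskip\noindent{\bf Algebraic nonlinearities.}
The closest earlier results are those of Comech \cite{C19,C21}. He proved that solutions with compact time spectrum have the form \eqref{standing} when $\alpha$ satisfies a polynomial relation
\begin{equation}\label{comech}
\sum_{j=0}^JM_j(\tau)\big(\tau\alpha(\tau)\big)^j=0,\qquad \deg M_0>\deg M_j+j\quad(1\le j\le J).
\end{equation}
In \cite{C19} critical growth is allowed, with further restrictions on the degrees when $n\ge3$. In \cite{C21} these restrictions are removed for subcritical growth. Condition \eqref{comech} leaves out irrational powers, saturable nonlinearities such as $\tau/(1+\tau)$, and all transcendental ones. Corollary~\ref{cor} covers the usual nonlinearities of these kinds and contains both theorems.

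\medskip\noindent{\bf Traveling waves.}
The conclusion of \cite{C19,C21} does not extend to all nonlinearities. In Theorem~\ref{examples} we construct, in every dimension, traveling solitary waves whose time spectrum is compact and is not a point. Within the class of $C^1$ (or $C^\infty$) nonlinearities, the one-frequency conclusion holds without exception if and only if $2\le n\le4$.

\medskip\noindent{\bf Breathers and multifrequency waves.}
Mandel \cite{Mandel} proved that, for a nonlinearity which is not linear near zero, the only breathers of the form $F(q(x)\sin\omega t)$ are those of the sine--Gordon equation. Under the same kind of nondegeneracy condition, Theorem~\ref{main} excludes all finite sums $\sum_j\phi_j(x)e^{-\jj\omega_jt}$ with $\phi_j\in H^1$ and more than one frequency.

\medskip\noindent{\bf Origin of the methods.}
The use of the Titchmarsh theorem in this problem goes back to \cite{K03,KK07}, and its combination with unique continuation to \cite{C19}. The factorization in Section~\ref{sect-surface} is a version of the greatest common right factor of Eremenko and Rubel \cite{ER}. Varying $x$ to obtain an ordinary differential equation for a profile, as in Lemma~\ref{independent}, is also a step in \cite{Mandel}.

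\section{Functions with compact spectrum related by a nonlinearity}\label{sect-tools}

For $f\in\mathscr S'(\R)$ let $\Spec f=\supp\tilde f$, and let $I(f)$ be the convex hull of $\Spec f$. Let $\mathscr B$ be the set of $f$ with compact spectrum. By the Paley--Wiener--Schwartz theorem, these are the entire functions of exponential type with at most polynomial growth on $\R$. We write $f^*(z)=\overline{f(\bar z)}$. Standard facts on entire functions can be found in \cite{Boas}.

\begin{theorem}[Titchmarsh; {\cite[Theorem 4.3.3]{Hormander}}]\label{titchmarsh}
For nonzero $f,g\in\mathscr B$ one has $I(fg)=I(f)+I(g)$.
\end{theorem}

In particular, $I(f)=[a,b]$ implies $I(ff^*)=[a-b,b-a]$. Hence $f\in\mathscr B$ has constant modulus on $\R$ only if $f=Ce^{-\jj\omega t}$.

\subsection{Compositions}

Let $M(r,F)$ and $M_*(r,F)$ be the maximum and the minimum of $|F|$ on $|z|=r$.

\begin{theorem}\label{PB}
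Let $F$ and $h$ be nonconstant entire functions.
\begin{enumerate}
\item {\rm(P\'olya \cite{Polya})} There is $c>0$ such that $M(r,F\circ h)\ge M\big(cM(r/2,h),F\big)$ for large $r$.
\item {\rm(Barry \cite{Barry})} If $F$ has order $\varrho<\gamma<1$, then the set of $r$ with $\log M_*(r,F)>\cos(\pi\gamma)\log M(r,F)$ has lower logarithmic density at least $1-\varrho/\gamma$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{composition}
Let $F$, $h$ be nonconstant entire functions with $F\circ h\in\mathscr B$. If $h$ is not a polynomial of degree $1$ or $2$, then $F$ is a polynomial and $h\in\mathscr B$.
\end{lemma}

\begin{proof}
Since $M(r,h)\ge cr^3$ for large $r$, P\'olya's inequality shows that $F$ has order at most $1/3$. Suppose that $F$ is transcendental. The same inequality then gives $\log M(r,h)=o(r)$.

By Barry's theorem with $\gamma=2/5$, for every large $X$ there is $r\in[X^{1/7},X]$ with $M_*(r,F)\ge M(r,F)^{1/4}$. If $X=|h(t)|$ with $t\in\R$, then $|h|$ takes the value $r$ between $0$ and $t$. Hence
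\[
M\big(|h(t)|^{1/7},F\big)^{1/4}\le C(1+|t|)^N
\]
with a fixed $N\ge1$. As $M(\cdot,F)$ grows faster than any power, $h(t)=O(|t|^{1/2})$ on $\R$. An entire function of zero exponential type with this bound is constant, a contradiction. So $F$ is a polynomial, and $|h|\le C(1+|F\circ h|)$ gives $h\in\mathscr B$.
\end{proof}

\subsection{The Riemann surface of the nonlinearity}\label{sect-surface}

The \emph{Riemann surface} of an analytic germ $A$ is the connected surface $S$ formed by all meromorphic continuations of $A$ over $\C$, together with the algebraic branch points (Puiseux expansions with finitely many negative powers). It carries the holomorphic projection $R:S\to\C$ and the meromorphic function $W$ which gives the value of the continuation.

Suppose that $\rho$ is entire and nonconstant, $V$ is meromorphic in $\C$, and $V=A\circ\rho$ near some point. Assigning to $z$ the element $V\circ\rho^{-1}$, with the local inverse taken at $z$, we get a holomorphic map
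\begin{equation}\label{lift}
h:\C\to S,\qquad \rho=R\circ h,\qquad V=W\circ h.
\end{equation}

\begin{theorem}\label{surface}
Let $\alpha\in C([0,\infty),\R)$. Let $f,g\in\mathscr B$ satisfy
\[
g=\alpha(|f|^2)f\ \text{ on }\R,\qquad I(f)=[a,b],\quad a<b,\qquad \Spec g\subset[a,b],
\]
and let $J=\{|f(t)|^2:t\in\R\}$. Then $\alpha$ is analytic at all but countably many $\tau\in J$, and its germs $H(\tau)$ at these points lie on one Riemann surface $S$. One can identify $S$ with $\C$ so that $R$ and $W$ are real on $\R$ and $H$ extends to a continuous injective map $J\to\R$. The function $h=H(|f|^2)$ extends to an entire function, $ff^*=R\circ h$, $g=(W\circ h)f$, and one of the following holds.
\begin{itemize}
\item[\rm(T)] $R$ is transcendental, and $h$ is a polynomial of degree $1$ or $2$.
\item[\rm(R)] $R$ is a polynomial, and $W$ is rational and finite at infinity. With $\delta=(b-a)/\deg R$, the functions
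\[
g-W(\infty)f\qquad\text{and}\qquad\frac f{h-\zeta}\quad(\zeta\text{ any pole of }W)
\]
belong to $\mathscr B$ and have spectrum in $[a+\delta,b-\delta]$.
\end{itemize}
\end{theorem}

If $W$ is constant, then $\deg R=1$ and the last interval is empty.

\begin{proof}
Put $\rho=ff^*$ and $V=g/f$. By Theorem~\ref{titchmarsh}, $\rho$ is transcendental. If $t\in\R$ and $\rho'(t)\ne0$, then $\alpha=V\circ\rho^{-1}$ near $\rho(t)$. Let $S$ be the Riemann surface of one such germ, and let $h$ be as in \eqref{lift}. For every real $t$ with $\rho'(t)\ne0$, the point $h(t)$ is the germ $H(\rho(t))$ of $\alpha$ at $\rho(t)$. The function $\rho$ crosses each interior value of $J$ at some real point, and attains each endpoint which belongs to $J$. Thus $H$ extends continuously to $J$, with
\[
h=H\circ\rho\ \text{ on }\R,\qquad R\circ H=\mathrm{id},\qquad W\circ H=\alpha.
\]

The surfaces $h(\C)\subset S$ are noncompact, because $R$ is holomorphic and nonconstant, and they receive a nonconstant map from $\C$. By uniformization, each is isomorphic to $\C$ or to $\C\setminus\{0\}$.

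Suppose that $h(\C)\cong\C\setminus\{0\}$. Then $h=e^k$ with $k$ entire, and $\rho=(R\circ\exp)\circ k$. The periodic function $R\circ\exp$ has order at least $1$. By Lemma~\ref{composition}, $k$ is a polynomial, and comparison of orders gives $\deg k=1$. So $h$ and $\rho$ are periodic. The period is real, since otherwise $\rho$ would have polynomial growth in $\C$. Hence $h(\R)=H(J)$ is a circle. But $R$ maps $H(J)$ continuously and injectively into $\R$, which is impossible.

Therefore $h(\C)\cong\C$. As injective entire functions are onto, $h(\C)=S$. Complex conjugation of germs is an antiholomorphic involution of $S$ fixing $H(J)$, hence a reflection in a line. We choose the coordinate so that this line is $\R$.

If $h$ is a polynomial of degree $1$ or $2$, we have (T). Otherwise, note that $P=RW$ is entire, because $P\circ h=f^*g$ is entire and $h$ is onto. By Lemma~\ref{composition}, $R$ and $P$ are polynomials and $h\in\mathscr B$. Since $h$ is real, Theorem~\ref{titchmarsh} applied to the linear factors of $R$ gives $I(h)=[-\delta,\delta]$. From $\Spec(f^*g)\subset[a-b,b-a]$ we then get $\deg P\le\deg R$. So $W(\infty)$ is finite, and
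\[
R(h)\,\big(g-W(\infty)f\big)=P_1(h)f,\qquad P_1=P-W(\infty)R,\quad\deg P_1<\deg R.
\]
Theorem~\ref{titchmarsh} gives the claim on $g-W(\infty)f$.

Let $\zeta$ be a pole of $W$. Since $W(h)f$ is entire, so is $f/(h-\zeta)$, and this quotient has exponential type by Lindel\"of's theorem. On $\R$ we have $W(h)=\alpha(R(h))$, so $h$ stays away from $\zeta$ there. Thus $f/(h-\zeta)\in\mathscr B$, and Theorem~\ref{titchmarsh} applies once more.
\end{proof}

\subsection{Differential equations for functions with monotone modulus}

Let $\mathscr K$ be the field of germs of meromorphic functions at $z=\infty$.

\begin{lemma}\label{ode}
Let $G\in\mathscr B$ be bounded on $\R$, with $I(G)=[a,b]$, $a<b$, and let $|G|$ be monotone on $(-\infty,0]$ and on $[0,\infty)$. Suppose that $G$, $G'$, $G''$ are linearly dependent over $\mathscr K$. Then $G''+B_1G'+B_0G=0$, where $B_0,B_1\in\mathscr K$ and
\[
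B_1=\jj(a+b)+\gamma z^{-1}+O(z^{-2}),\quad\Re\gamma\ge0,\qquad B_0=-ab+O(z^{-1}).
\]
Moreover, $G$ has infinitely many zeros $z$ such that $G(\bar z)\ne0$.
\end{lemma}

\begin{proof}
We start with an argument of Wiman--Valiron type. The function $N(y)=\sup_{t\in\R}|G(t+\jj y)|$ is logarithmically convex, and $y^{-1}\log N(y)\to b$ as $y\to+\infty$. Hence $N(j+y)/N(j)\to e^{by}$ as $j\to\infty$. Choose $z_j$ with $\Im z_j=j$ and $|G(z_j)|\ge N(j)/2$. The functions $G(z_j+z)/G(z_j)$ form a normal family. Each limit is bounded by $2e^{b\Im z}$, so it equals $e^{-\jj bz}$ by Liouville's theorem. Thus $G'/G\to-\jj b$ and $G''/G\to-b^2$ along $z_j$. In the lower half-plane we get the same with $a$ in place of $b$.

Normalize the linear relation so that its coefficients are holomorphic at infinity and do not all vanish there. Its characteristic polynomial at infinity then has the two roots $-\jj a$ and $-\jj b$. This gives the equation and the values $B_1(\infty)$, $B_0(\infty)$.

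By the theory of irregular singular points of rank one \cite[Chapter 7, \S2]{Olver}, there are solutions with
\[
G_1=e^{-\jj az}z^{\mu_1}\big(1+O(z^{-1})\big),\qquad G_2=e^{-\jj bz}z^{\mu_2}\big(1+O(z^{-1})\big),\qquad\mu_1+\mu_2=-\gamma,
\]
as $z\to\infty$ in $\Re z\ge0$. Write $G=C_1G_1+C_2G_2$ there. As $y\to+\infty$, the upper limits of $y^{-1}\log|G(\jj y)|$ and $y^{-1}\log|G(-\jj y)|$ are $b$ and $-a$, so $C_1C_2\ne0$. If $\Re\mu_1=\Re\mu_2=\mu$, then for $t\to+\infty$
\[
t^{-2\mu}|G(t)|^2=|C_1|^2+|C_2|^2+2|C_1C_2|\cos\big((b-a)t+C\log t+C'\big)+o(1),
\]
contrary to monotonicity. So $\Re\mu_1\ne\Re\mu_2$. Boundedness of $G$ now gives $\Re\mu_1,\Re\mu_2\le0$, whence $\Re\gamma\ge0$.

At a large zero of $G$ with $\Re z\ge0$ one has $|C_1G_1|=|C_2G_2|$, that is,
\[
(b-a)\Im z=\Re(\mu_1-\mu_2)\log|z|+O(1).
\]
These zeros therefore lie strictly on one side of $\R$. Considering $G(-z)$, we get the same for the large zeros with $\Re z\le0$. Finally, $G$ has infinitely many zeros, since $a<b$.
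\end{proof}

\section{Solutions with compact time spectrum}\label{sect-pde}

We need unique continuation only in its classical form.

\begin{theorem}[{\cite[Theorem 17.2.6]{Hormander}}]\label{ucp}
If $w\in H^2_{\rm loc}(\R^n)$ satisfies $|\Delta w|\le C|w|$ almost everywhere and vanishes on a nonempty open set, then $w\equiv0$.
\end{theorem}

\begin{assumption}\label{ass}
The function $\alpha\in C([0,\infty),\R)$ satisfies $\alpha(0)=0$ and does not vanish identically on any interval $[0,\epsilon]$, $\epsilon>0$. Moreover, $|\alpha(\tau)|\le C(1+\tau^\kappa)$ for some $\kappa>0$, with $\kappa\le2/(n-2)$ if $n\ge3$.
\end{assumption}

\begin{remark}
If $\alpha=0$ on $[0,\epsilon]$, then every small free wave with Fourier transform in $C_c^\infty(\R^n)$ solves \eqref{eqns} and has compact time spectrum. The growth condition is the one in \cite{C19}. It is not needed for bounded solutions, in particular for $n=1$, since one may then modify $\alpha$ for large $\tau$.
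\end{remark}

The Galilean and Lorentz boosts of \eqref{standing} with velocity $v\in\R^n$ are, respectively,
\begin{equation}\label{boost}
e^{-\jj\omega_0t+\jj(v\cdot x/2-|v|^2t/4)}\phi(x-vt),
\qquad
e^{-\jj\omega_0(t-v\cdot x)/\sqrt{1-|v|^2}}\phi\big(\Lambda_v(x-vt)\big).
\end{equation}
In the second formula $|v|<1$, and $\Lambda_v$ multiplies the component along $v$ by $(1-|v|^2)^{-1/2}$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge1$, $m>0$, and let $\alpha$ satisfy Assumption~\ref{ass}. A distributional solution $u\in L^\infty(\R,H^1(\R^n))$ to either of the equations \eqref{eqns} has compact time spectrum if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] $u$ is a one-frequency solitary wave \eqref{standing}.
\item[\rm(ii)] Up to a translation and a constant phase factor, $u$ is the corresponding wave \eqref{boost} with $v\ne0$, where $\omega_0=0$ for the Schr\"odinger equation and $\omega_0=\pm m$ for the Klein--Gordon equation. The profile $\phi\in H^1(\R^n)$ is a positive, radial, strictly decreasing solution to
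\[
\Delta\phi=\alpha(\phi^2)\phi,
\]
and its Fourier transform $\hat\phi$ has compact support.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, each of the following conditions excludes case {\rm(ii)}:
\begin{itemize}
\item[\rm(a)] for some $\epsilon>0$, $\alpha$ is analytic on $(0,\epsilon)$ and continues meromorphically along every path in $\{\tau\in\C:0<|\tau|<\epsilon\}$;
\item[\rm(b)] $2\le n\le4$ and $\alpha(\tau)=O(\tau)$ as $\tau\to0$;
\item[\rm(c)] $\alpha\ge0$.
\end{itemize}
\end{corollary}

\begin{example}
Condition (a) holds for finite sums $\sum c_j\tau^{\kappa_j}$ with real $\kappa_j>0$, and for $\tau^\kappa\log\tau$. It also holds when $\alpha$ is analytic at zero, as are $\tau/(1+\tau)$, $e^{-\tau}-1$, and the sine--Gordon nonlinearity $\tau^{-1/2}\sin\tau^{1/2}-1$.
\end{example}

\begin{example}
A continuous $\alpha$ satisfying a nontrivial polynomial relation coincides on some $(0,\epsilon)$ with a branch of an algebraic function, so (a) holds. Under \eqref{comech} we have $M_0\not\equiv0$, so $\alpha$ does not vanish on any interval. This recovers the one-frequency theorems of \cite{C19,C21}; for the case $m=0$, allowed in \cite{C21}, see Remark~\ref{massless}.
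\end{example}

\begin{theorem}\label{examples}
For every $n\ge1$ there is $\alpha$ satisfying Assumption~\ref{ass} for which case {\rm(ii)} occurs for both equations. If $n=1$ or $n\ge5$, one can take $\alpha\in C^\infty([0,\infty))$.
\end{theorem}

\subsection{Regularity and reduction to two cases}

The solutions (i) and (ii) clearly have compact time spectrum. For the converse, let $u$ be a solution with time spectrum in $I_0$. Write both equations as
\[
Lu=Vu,\qquad L=\Delta+p(\jj\p_t),\qquad V=\alpha(\rho),\qquad\rho=|u|^2,
\]
where $p(\omega)=\omega$ or $p(\omega)=\omega^2-m^2$. For $\varphi\in C_c^\infty(\R)$ put $u_\varphi=\varphi(\jj\p_t)u$; this is a convolution in $t$ with a Schwartz function. Each $\p_t^ju$ has this form. Thus a bound for $u$ in $L^\infty(\R,X)$, with $X$ a Lebesgue or Sobolev space, implies one for each time derivative. In particular, $u\in C^\infty(\R,H^1)$.

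Regularity for subcritical $\kappa$ is studied in \cite{C21}. To include the critical case we use the method of Brezis and Kato \cite{BK}.

\begin{lemma}\label{regularity}
For all $2\le q<\infty$ one has $u\in C(\R,W^{2,q}(\R^n))\cap C^\infty(\R,C^{1,1/2}(\R^n))$. If $V$ is bounded, then $u\in L^\infty(\R,W^{2,q}(\R^n))$.
\end{lemma}

\begin{proof}
We use the following interpolation. If $u\in C^\infty(\R,X_0)\cap L^\infty_{\rm loc}(\R,X_1)$ and $\|\cdot\|_X\le C\|\cdot\|_{X_0}^\theta\|\cdot\|_{X_1}^{1-\theta}$ with $0<\theta\le1$, then $u\in C^\infty(\R,X)$. Indeed, after a cutoff in $t$, the Littlewood--Paley pieces in $t$ decay rapidly in $X_0$ and are bounded in $X_1$, so they decay rapidly in $X$.

We claim that $u\in C^\infty(\R,L^q)$ for all $2\le q<\infty$. This is clear for $n\le2$. Let $n\ge3$, $2^*=2n/(n-2)$, and assume the claim for some $q\ge2$. Test the equation at a fixed time with $\bar u\min(|u|,K)^{q-2}$. For $w=|u|\min(|u|,K)^{q/2-1}$ and any $A\ge1$ we obtain
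\[
c_q\|w\|_{2^*}^2\le\|p(\jj\p_t)u\|_q\|u\|_q^{q-1}+C_A\|u\|_q^q+C\|u\mathbf 1_{|u|>A}\|_{2^*}^{4/(n-2)}\|w\|_{2^*}^2.
\]
The set $\{u(t):|t|\le T\}$ is compact in $L^{2^*}$, so for large $A$ the last term can be absorbed, uniformly in $|t|\le T$. Letting $K\to\infty$ gives $u\in L^\infty_{\rm loc}(\R,L^{qn/(n-2)})$. By interpolation the claim holds for all exponents in $[q,qn/(n-2))$, and we iterate.

The equation now gives $u\in C(\R,W^{2,q})$, and interpolation with large $q$ gives $u\in C^\infty(\R,C^{1,1/2})$. If $V$ is bounded, then $u\in L^\infty(\R,L^q)$ implies $\Delta u\in L^\infty(\R,L^q)$, and we iterate using the Sobolev embedding.
\end{proof}

In particular, $u$ is continuous, and $u(x,t)\to0$ as $|x|\to\infty$ for each $t$.

\begin{lemma}\label{good}
For almost every $x$, the functions $u(x,\cdot)$ and $(Vu)(x,\cdot)$ belong to $\mathscr B$, and
\[
\Spec(Vu)(x,\cdot)\subset\Spec u(x,\cdot)\subset I_0,\qquad\int\frac{\rho(x,t)}{1+t^2}\,dt<\infty.
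\]
\end{lemma}

\begin{proof}
We have $Vu\in L^\infty(\R,L^r_{\rm loc})$ for some $r\in(1,2]$. So $(\rho+|Vu|)/(1+t^2)$ is integrable in $t$ for almost every $x$. The identity $\Delta u_\varphi+u_{p\varphi}=(Vu)_\varphi$ at $t=0$ shows that $u_\varphi(\cdot,0)\in W^{2,r}_{\rm loc}$. The Laplacian of such a function vanishes almost everywhere on its zero set. Hence, for almost every $x$, the equalities $u_\varphi(x,0)=u_{p\varphi}(x,0)=0$ imply $(Vu)_\varphi(x,0)=0$. It remains to let $\varphi$ run through a countable family which contains a dense subset of $C_c^\infty(I)$ for each open interval $I$ with rational endpoints.
\end{proof}

We call such points $x$ \emph{good}. Consider the open set
\[
\mathcal O=\{x\in\R^n:\rho(x,\cdot)\text{ is not constant}\}.
\]
At a good $x\in\mathcal O$ the spectrum of $u(x,\cdot)$ is not a single point: otherwise $u(x,\cdot)$ would be an exponential times a polynomial, and the polynomial would be constant by Lemma~\ref{good}. So Theorem~\ref{surface} applies to $f=u(x,\cdot)$.

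Let $\Omega$ be a connected component of $\mathcal O$, and let $J_\Omega$ be the union of the interiors of the intervals $\rho(x,\R)$, $x\in\Omega$. A value interior to $\rho(x_0,\R)$ is interior to $\rho(x,\R)$ for all $x$ near $x_0$. Therefore $J_\Omega$ is an open interval, the good points suffice to cover it, and all good points of $\Omega$ give the same Riemann surface. We thus obtain one pair $R,W$ and one continuous injective map $H:J_\Omega\to\R$. In particular, $\Omega$ is either of type (T) or of type (R).

\subsection{Proof of Theorem~\ref{main} when there is a component of type (T)}\label{sect-T}

Let $\Omega$ be of type (T). We will show that (ii) holds.

\begin{lemma}\label{smooth}
There is a smooth real function $h$ on $\Omega\times\R$, a polynomial in $t$ of degree at most $2$, such that $\rho=R(h)$, $V=W(h)$, and $R$ is strictly monotone on the range of $h$. The solution $u$ extends to a smooth function on $\Omega\times\C$, entire in $t$.
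\end{lemma}

\begin{proof}
Given $x_0\in\Omega$, choose distinct $t_1,t_2,t_3$ with $\tau_j=\rho(x_0,t_j)\in J_\Omega$ and $R'(H(\tau_j))\ne0$. Then $H$ and $\alpha$ are analytic near $\tau_j$. By Lemma~\ref{regularity} and the Schauder estimates for the time derivatives of $\Delta u=Vu-p(\jj\p_t)u$, the function $u$ is smooth near $(x_0,t_j)$. For $x$ near $x_0$, let $h(x,\cdot)$ be the polynomial of degree at most $2$ with the values $H(\rho(x,t_j))$ at $t_j$. At good points it is the polynomial of Theorem~\ref{surface}. By density, $h$ is well defined on $\Omega\times\R$ and satisfies $\rho=R(h)$, $V=W(h)$. Its range lies in the closure of $H(J_\Omega)$, where $R$ is strictly monotone.

Now $V$ is smooth on $\Omega\times\R$, and hence so is $u$. Let $\chi\in C_c^\infty(\Omega)$. The Littlewood--Paley pieces of $\chi u$ at spatial frequencies $2^j$ are entire $L^2$-valued functions of $t$, locally bounded uniformly in $j$. On $[0,1]$ they are $O(2^{-jN})$ for every $N$. By the two-constants theorem the same is true on each compact subset of $\C$, which proves the last claim.
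\end{proof}

Let $\nu\in\{1,2\}$ be the largest degree of $h(x,\cdot)$, and let $\Omega'$ be a component of the open subset of $\Omega$ where it is attained. Changing the sign of the coordinate on $S$ if necessary, we write on $\Omega'$
\[
s=\lambda(x)\big(t-c(x)\big),\quad\lambda>0,\qquad h=s\ \ (\nu=1),\qquad h=s^2+d(x)\ \ (\nu=2),
\]
with smooth real $\lambda,c,d$. For $\nu=1$ we set $d=0$. Since $R$ is monotone, $\rho(x,t)$ has limits $\rho_\pm\in[0,\infty]$ as $t\to\pm\infty$, independent of $x\in\Omega'$. Fatou's lemma gives
\begin{equation}\label{fatou}
\int_{\Omega'}\rho_\pm\,dx<\infty.
\end{equation}
Thus $u$ is bounded on $K\times\R$ for compact $K\subset\Omega'$. By continuity, $\Spec u(x,\cdot)\subset I_0$ for every $x\in\Omega'$.

Fix any $x_0\in\Omega'$ and a ball $B\Subset\Omega'$ centered at $x_0$. For $x\in B$ and large complex $t$ put
\[
\sigma=s\sqrt{1+\frac{d(x)-d(x_0)}{s^2}}=s+O(t^{-1}),\qquad G(z)=u\Big(x_0,\,c(x_0)+\frac z{\lambda(x_0)}\Big).
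\]
Then $h$ is a function of $\sigma$ alone. So $uu^*=(GG^*)(\sigma)$ and $V=Y(\sigma)$, where $Y=Y^*$ is meromorphic in $\C$ and bounded on $\R$. The product $YG$ is entire, because $Lu(x_0,\cdot)$ is. The function $G\in\mathscr B$ is bounded on $\R$, and $|G|$ is strictly monotone on each half-axis. In particular, $I(G)=[a,b]$ with $a<b$.

\begin{lemma}
For $x\in B$ and large $|t|$ one has
\begin{equation}\label{rep}
u=G(\sigma)e^{\jj\Theta},\qquad\Theta=\theta_1(x)t+\theta_0(x)+O(t^{-1}),
\end{equation}
where $\Theta$ is smooth, holomorphic in $t$, real for real $t$, and zero at $x=x_0$.
\end{lemma}

\begin{proof}
Use the coordinates $(x,\sigma)$ with $|\sigma|>T$, $T$ large. The zeros of $u$ in $\sigma$ lie in the zero set of $GG^*$, which is discrete and independent of $x$. By Rouch\'e's theorem their multiplicities are independent of $x$. Hence $u/G(\sigma)$ is smooth, holomorphic in $\sigma$, and has no zeros. It equals $1$ at $x=x_0$, so it has a single-valued logarithm $\jj\Theta$ vanishing at $x_0$. For real $\sigma$ its modulus is $1$, so $\Theta$ is real there.

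By Hadamard's minimum modulus theorem, $\Re(\jj\Theta)\le r^{3/2}$ on arbitrarily large circles $|\sigma|=r$. The Borel--Carath\'eodory inequality, applied to the entire part of the Laurent series, shows that $\Theta$ has at most a simple pole at infinity.
\end{proof}

By Cauchy's formula the expansions of $\sigma$ and $\Theta$ can be differentiated termwise. Let $\beta=0$ for the Schr\"odinger equation and $\beta=1$ for the Klein--Gordon equation, and put
\[
\Box=\Delta-\beta\p_t^2,\qquad Q(f,g)=\nabla f\cdot\nabla g-\beta f_tg_t.
\]
Substituting \eqref{rep} into $Lu=Vu$, we get
\begin{equation}\label{profile}
A_2G''+A_1G'+A_0G=YG,
\end{equation}
where
\begin{align*}
A_2&=Q(\sigma,\sigma),\qquad A_1=\Box\sigma+\jj\big(2Q(\sigma,\Theta)+(1-\beta)\sigma_t\big),\\
A_0&=\jj\Box\Theta-Q(\Theta,\Theta)-(1-\beta)\Theta_t-\beta m^2.
\end{align*}
We regard $A_j$ as functions of $(x,\sigma)$; for fixed $x$ they belong to $\mathscr K$. We will repeatedly use Bochner's identity
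\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+\nabla f\cdot\nabla\Delta f.
\end{equation}
It shows that a real function with constant $|\nabla f|$ and $\Delta f$ on a domain is affine.

\begin{lemma}\label{independent}
The coefficients $A_0$, $A_1$, $A_2$ depend only on $\sigma$.
\end{lemma}

\begin{proof}
Suppose not. Subtracting the equations \eqref{profile} at two points of $B$, we see that Lemma~\ref{ode} applies to $G$. Then
\[
(A_1-B_1A_2)\,G'/G+A_0-B_0A_2=Y.
\]
Let $z$ be a large zero of $G$ with $G(\bar z)\ne0$. Since $YG$ is entire, $Y$ is regular at $\bar z$, and hence at $z$. So $A_1-B_1A_2$ vanishes at $z$. There are infinitely many such $z$, and therefore
\begin{equation}\label{proportional}
A_1=B_1A_2,\qquad A_0=Y+B_0A_2.
\end{equation}
In particular $Y\in\mathscr K$, and $Y(\infty)$ is finite.

For $\xi\in\{a,b\}$ put
\[
\Psi=\Theta-\xi\sigma=(\theta_1-\xi\lambda)t+(\theta_0+\xi\lambda c)+O(t^{-1}).
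\]
By \eqref{proportional} and Lemma~\ref{ode},
\[
\jj\Box\Psi-Q(\Psi,\Psi)-(1-\beta)\Psi_t-\beta m^2=-\xi^2A_2-\jj\xi A_1+A_0=Y+A_2\,O(t^{-1}).
\]
As $A_2=O(t^2)$, the terms of order $t^2$ give $\nabla(\theta_1-\xi\lambda)=0$ for both values of $\xi$. So $\lambda$ and $\theta_1$ are constant, and $A_2=O(1)$. Letting $t\to\infty$, we now find that $\theta_0+\xi\lambda c$ is harmonic and has a gradient of constant length. It is thus affine for both values of $\xi$, so $c$ is affine and $Q(s,s)$ is constant.

For large real $\sigma$, \eqref{proportional} gives
\[
2Q(s,s)+\Delta d=\Box(\sigma^2)=2A_2+2\sigma\Re A_1=2A_2\big(1+\sigma\Re B_1(\sigma)\big).
\]
The left side does not depend on $t$, and the right side tends to $2Q(s,s)(1+\Re\gamma)$. Since $1+\Re\gamma>0$,
\[
A_2=\frac{Q(s,s)(1+\Re\gamma)}{1+\sigma\Re B_1(\sigma)}
\]
for large real $\sigma$. So $A_2$ is independent of $x$, and by \eqref{proportional} so are $A_1$ and $A_0$. This is a contradiction.
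\end{proof}

\begin{lemma}\label{modulus}
One has $\Omega'=\R^n$ and $\nu=2$, and $R$ is positive and strictly decreasing on the range of $h$. The function $\lambda$ is constant. After a translation in $x$,
\begin{equation}\label{h-final}
h=d_0+C_0\Big(|y_\parallel|^2+(1-\beta|v|^2)|y_\perp|^2\Big),\qquad y=x-vt,
\end{equation}
with constants $d_0\in\R$, $C_0>0$, $v\ne0$. Here $y_\parallel$ and $y_\perp$ are the components along and across $v$. If $n\ge2$, then $\beta|v|^2<1$.
\end{lemma}

\begin{proof}
Put $\eta=s^2+d=\sigma^2+d(x_0)$. By Lemma~\ref{independent}, $Q(\eta,\eta)=4\sigma^2A_2$ and $\Box\eta=2A_2+2\sigma\Box\sigma$ depend only on $\sigma$. Setting $x=x_0$ shows that they are polynomials in $\sigma$. Put $k=\nabla\log\lambda$ and $\ell=-\lambda\nabla c$, so that $\nabla s=ks+\ell$. Then
\begin{align*}
Q(\eta,\eta)&=4|k|^2s^4+8(k\cdot\ell)s^3+4\big(|\ell|^2-\beta\lambda^2+k\cdot\nabla d\big)s^2+4(\ell\cdot\nabla d)s+|\nabla d|^2,\\
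\Box\eta&=\big(4|k|^2+2\Delta\log\lambda\big)s^2+O(s).
\end{align*}
The leading coefficients are constant, so $k$ is a constant vector by \eqref{bochner}.

If $d(x)\ne d(x_0)$, then $\sigma$ is not rational in $s$. Hence either $d$ is constant on $B$, or the odd part of $Q(\eta,\eta)$ vanishes. In both cases $k\cdot\ell$ is constant and $\ell\cdot\nabla d=0$. Comparing the even parts with the help of $\sigma^2=s^2+d-d(x_0)$, we get constants $C_1,C_2$ with
\begin{equation}\label{relations}
|\ell|^2-\beta\lambda^2+k\cdot\nabla d=2|k|^2d+C_1,\qquad|\nabla d|^2=4|k|^2d^2+4C_1d+C_2.
\end{equation}
As $x_0$ was arbitrary, all this holds on $\Omega'$ with the same constants.

Let $[x_1,x_2)$ be a segment in $\Omega'$. By \eqref{relations} and Gronwall's inequality, $d$, $\nabla d$, and $\ell$ are bounded on it. So $\log\lambda$, $c$, and $d$ have finite limits at $x_2$. Then $\rho(x_2,\cdot)$ is not constant and $h(x_2,\cdot)$ has degree $\nu$, so $x_2\in\Omega'$. Thus $\Omega'=\R^n$. Now \eqref{fatou} gives $\rho_\pm=0$. Hence $\nu=2$, and $R$ decreases strictly to zero on the range of $h$. Since $u(\cdot,t)$ vanishes at infinity,
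\begin{equation}\label{coercive}
h(x,t)\to+\infty\quad\text{as }|x|\to\infty.
\end{equation}

Suppose that $k\ne0$, and fix $t$. Along the ray $x=-rk$, $r\ge0$, we have
\[
\p_rs=-|k|^2s-k\cdot\ell,\qquad\p_r\nabla s=-|k|^2\nabla s,\qquad\p_r\lambda=-|k|^2\lambda.
\]
The second equation is obtained by differentiating $k\cdot\nabla s=|k|^2s+k\cdot\ell$. So $s$, $\lambda$, and $\ell=\nabla s-ks$ are bounded on the ray. By \eqref{relations}, $\p_rd=-2|k|^2d+O(1)$, so $d$ is bounded too. This contradicts \eqref{coercive}.

Thus $k=0$, and $\lambda$ and $|\ell|^2=C_1+\beta\lambda^2$ are constant. Now $\Box\eta=2C_1-2\lambda s\Delta c+\Delta d$ depends only on $\sigma=s+O(t^{-1})$, so $\Delta c$ and $\Delta d$ are constant. By \eqref{bochner}, $\ell$ is constant, and so is $|\nabla^2d|^2=2C_1\Delta d$. The second derivatives of $d$ are then bounded harmonic functions on $\R^n$, so $D=\frac12\nabla^2d$ is a constant matrix. From \eqref{relations}, $\ell\cdot\nabla d=0$, and \eqref{coercive} we get
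\[
D^2=C_1D,\qquad D\ell=0,\qquad\ell\otimes\ell+D>0.
\]
If $\ell=0$, these imply $C_1>0$, whereas $C_1=-\beta\lambda^2$. So $\ell\ne0$. It follows that $D$ is $C_1$ times the orthogonal projection onto $\ell^\perp$, and that $C_1>0$ if $n\ge2$. Since $\ell\cdot\nabla d=0$, we obtain \eqref{h-final} with $v=-\lambda\ell/|\ell|^2$ and $C_0=|\ell|^2$.
\end{proof}

\begin{lemma}\label{traveling}
There are $\mu\in\R$ and $\psi$ such that $u(x,t)=e^{-\jj\mu t}\psi(x-vt)$.
\end{lemma}

\begin{proof}
For real $t$ we have $\Re A_0=-|\nabla\theta_1|^2t^2+O(t)$ and $\Im A_0=t\Delta\theta_1+O(1)$. Both depend only on $\sigma=\lambda t+O(1)$, so $\theta_1$ is affine on $B$. The number $b(x)=\max\Spec u(x,\cdot)$ is the least $b$ such that $u(x,t)=O(e^{b\Im t})$ in the upper half-plane. By \eqref{rep}, $b(x)=b(x_0)-\theta_1(x)$ on $B$. So $b(x)$ is locally affine on $\R^n$. It is bounded, hence constant, and $\theta_1=0$. The limit of $A_0$ as $t\to\infty$ now shows that $\theta_0$ is affine.

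Let $X=\p_t+v\cdot\nabla$. Since $X\sigma=0$, we have $Xu/u=\jj X\Theta=\jj v\cdot\nabla\theta_0+O(t^{-1})$. On the other hand, $uu^*$ is invariant under the shifts $(x,t)\mapsto(x+v\tau,t+\tau)$, $\tau\in\R$. By Rouch\'e's theorem, $u(x+v\tau,\cdot+\tau)$ has the same zeros, with the same multiplicities, for all $\tau$. Differentiating in $\tau$ shows that $Xu/u$ is entire in $t$. By Liouville's theorem it equals the constant $\jj v\cdot\nabla\theta_0$ for $x\in B$. Hence it is an imaginary constant on $\R^n\times\R$.
\end{proof}

We next exclude $|v|\ge1$ for the Klein--Gordon equation with $n=1$. Put
\begin{equation}\label{def-F}
F(\tau)=m^2\tau+\int_0^\tau\alpha(r)\,dr.
\end{equation}
The profile solves $(1-v^2)\psi''-2\jj\mu v\psi'+\mu^2\psi=F'(|\psi|^2)\psi$, and $\psi,\psi'$ vanish at infinity. Therefore
\[
(1-v^2)|\psi'|^2+\mu^2|\psi|^2=F(|\psi|^2),\qquad(1-v^2)\Im(\bar\psi\psi')=\mu v|\psi|^2.
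\]
If $|v|=1$, then $\mu=0$ and $F(|\psi|^2)\equiv0$. If $|v|>1$, the second identity gives $(v^2-1)|\psi'|^2\ge\mu^2|\psi|^2$, so $F(|\psi|^2)\le0$. Both are impossible, since $F(\tau)>0$ for small $\tau>0$.

By Lemma~\ref{traveling}, $u$ can now be written in the form \eqref{boost} with some $\omega_0\in\R$ and a smooth $\phi\in H^1$. By Galilean or Lorentz invariance,
\[
\Delta\phi+p(\omega_0)\phi=\alpha(|\phi|^2)\phi.
\]
By Lemma~\ref{modulus}, $|\phi|$ is positive, radial, and strictly decreasing. Write $\phi=|\phi|e^{\jj\vartheta}$. The field $|\phi|^2\nabla\vartheta=\Im(\bar\phi\nabla\phi)$ is integrable and divergence-free. Testing with $\arctan\vartheta$ times expanding cutoffs gives $\int|\phi|^2|\nabla\vartheta|^2/(1+\vartheta^2)\,dx=0$. So $\vartheta$ is constant, and we may take $\phi>0$.

Compactness of the time spectrum of \eqref{boost} means that $v\cdot\xi$ is bounded on $\supp\hat\phi$. As $\hat\phi$ is radial, its support is compact.

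If $p(\omega_0)<0$, the maximum principle shows that $\phi$ decays exponentially. Then $\hat\phi$ is analytic and cannot have compact support. If $p(\omega_0)>0$, then $-\Delta\phi\ge\frac12p(\omega_0)\phi$ near infinity. This is impossible for $\phi>0$, as one sees by testing with the first Dirichlet eigenfunction of a large distant ball. So $p(\omega_0)=0$, and (ii) holds.

\subsection{Proof of Theorem~\ref{main} when there is no component of type (T)}\label{sect-R}

We will show that $\mathcal O$ is empty and that (i) holds.

First, $V$ is bounded. Indeed, let $\tau_*=\sup_x\rho(x,0)$. If $\rho$ exceeds $\tau_*$ somewhere on $\Omega\times\R$, then $J_\Omega$ contains an interval $(\tau_*,\tau_*+\epsilon)$. So all such components have the same $R$ and $W$. Since $R$ is a polynomial and $W(\infty)$ is finite, $V$ is bounded where $\rho$ is large. Elsewhere it is bounded by continuity of $\alpha$.

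Let $E$ be the Banach space of bounded functions on $\R$ with spectrum in $I_0$, with the supremum norm. By Lemma~\ref{regularity}, $x\mapsto u(x,\cdot)$ is a $C^1$ map into $E$, bounded together with its gradient.

\begin{lemma}\label{analytic}
Let $O\subset\R^n$ be open and connected, and let $w\in C^1(\R^n,E)$ satisfy $Lw=Cw$ in $O\times\R$ with a constant $C$. Then $w$ is real-analytic on $O$. If $O$ contains a one-sided neighborhood of a $C^1$ hypersurface on which $w$ and $\nabla w$ vanish, then $w=0$ on $O$.
\end{lemma}

\begin{proof}
We have $\Delta w=Tw$, where $T=C-p(\jj\p_t)$ is bounded on $E$. The function $\cos(y\sqrt T)w(x)$, defined by the power series, is harmonic in $(x,y)\in O\times\R$ and hence analytic. For the second claim, extend $w$ by zero from the given side across the hypersurface. The extension is a weak solution, so it is analytic and vanishes.
\end{proof}

For a component $\Omega$, let $\Sigma_\Omega$ be the closure of the union of $\Spec u(x,\cdot)$ over $x\in\p\Omega$, and let $W_\Omega=W(\infty)\in\R$.

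\begin{lemma}\label{edges}
For each component $\Omega$ there are $a_\Omega<b_\Omega$ such that $I(u(x,\cdot))=[a_\Omega,b_\Omega]$ for almost all $x\in\Omega$. Put $\delta=(b_\Omega-a_\Omega)/\deg R$ and $K_\Omega=[a_\Omega+\delta,b_\Omega-\delta]$.
\begin{enumerate}
\item If $\supp\varphi\cap K_\Omega=\emptyset$, then $Lu_\varphi=W_\Omega u_\varphi$ in $\Omega\times\R$.
\item If $W$ is not constant, then $\Sigma_\Omega\subset K_\Omega$.
\item If $W$ is constant, then $\Omega$ is bounded, $\Sigma_\Omega$ is one point, and $\Spec u(x,\cdot)=\Sigma_\Omega$ for all $x\in\p\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I(u(x,\cdot))=[a(x),b(x)]$. The function $b-a$ is positive and lower semicontinuous on $\Omega$. Let $O\Subset\Omega$ be open and connected, and put $b_O=\sup_Ob$. Take $0<\epsilon<\inf_O(b-a)/\deg R$, and take $\varphi$ supported in $(b_O-\epsilon,\infty)$ and equal to $1$ near $b_O$. By Theorem~\ref{surface}, $Lu_\varphi=W_\Omega u_\varphi$ in $O\times\R$. So $u_\varphi$ is analytic on $O$. It is not identically zero there, so its zero set has measure zero. Hence $b>b_O-\epsilon$ almost everywhere in $O$. Letting $\epsilon\to0$ and exhausting $\Omega$, we see that $b$ is constant almost everywhere. The same holds for $a$. Claim 1 now follows from Theorem~\ref{surface}.

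Suppose that $W$ is not constant, and let $\zeta$ be a pole of $W$. The monotone function $H$ extends continuously to the compact interval $\overline{J_\Omega}$, and omits $\zeta$ there because $W\circ H=\alpha$. So $u/(H(\rho)-\zeta)$ is bounded and continuous on $\overline\Omega\times\R$. Its spectrum lies in $K_\Omega$ for almost all $x\in\Omega$, and hence for all $x\in\overline\Omega$. On $\p\Omega$ the denominator does not depend on $t$, which proves claim 2.

If $W$ is constant, then $\alpha$ is constant on $J_\Omega$, and $\inf J_\Omega>0$ by Assumption~\ref{ass}. So $|u|$ is bounded below on $\overline\Omega\times\R$, and $\Omega$ is bounded. For close points $x,y\in\overline\Omega$ we have $\sup_t|u(x,t)/u(y,t)-1|<1$. Thus continuous branches of $\arg u(x,t)$ and $\arg u(y,t)$ differ by a bounded function of $t$. By connectedness this holds for all $x,y\in\overline\Omega$. For $x\in\p\Omega$ the modulus of $u(x,\cdot)$ is constant, so $u(x,\cdot)$ is a nonzero exponential. All these exponentials must have the same frequency.
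\end{proof}

Assume that $\mathcal O\ne\emptyset$. Fix a component $\Omega_1$ and put $[a,b]=[a_{\Omega_1},b_{\Omega_1}]$. By Lemma~\ref{edges}, there is $\omega_*\in\{a,b\}$ outside $\Sigma_{\Omega_1}$. Let $\mathscr F$ be the family of components $\Omega$ with $[a_\Omega,b_\Omega]=[a,b]$ and $\omega_*\notin\Sigma_\Omega$, and let $U$ be their union. This family could be infinite, and its members could have irregular boundaries. The next lemma allows us to treat them together.

\begin{lemma}\label{gluing}
Let $\psi\in C^1(\R^n)\cap H^2(\R^n)$ vanish on $\p\Omega$ for every $\Omega\in\mathscr F$. Then $\mathbf 1_U\psi\in H^2(\R^n)$ and $\Delta(\mathbf 1_U\psi)=\mathbf 1_U\Delta\psi$.
\end{lemma}

\begin{proof}
By continuity $\psi=0$ on $\p U$. Let $x_0\in\p U$ and $\nabla\psi(x_0)\ne0$. In a neighborhood $N$ of $x_0$, the set $\p U$ lies in a $C^1$ hypersurface $\Gamma$ which splits $N$ into connected open sets $N_+$ and $N_-$. Each of them is either contained in $U$ or disjoint from it, and we may assume that $N_+\subset\Omega\in\mathscr F$. We claim that $N_-\subset U$. This is clear if $\Omega$ meets $\Gamma$, so let $\Gamma\subset\p\Omega$.

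Take $\varphi_1,\varphi_2$ with disjoint supports outside $K_\Omega$, equal to $1$ near $a$ and $b$ respectively. By Lemmas~\ref{edges} and~\ref{analytic}, the Cauchy data of $u_{\varphi_j}$ do not vanish on any open piece of $\Gamma$. So there is $x_1\in\Gamma$ such that, for each $j$, either $u_{\varphi_j}(x_1,\cdot)\ne0$, or $u_{\varphi_j}$ vanishes on $\Gamma$ near $x_1$ and $\nabla u_{\varphi_j}(x_1,\cdot)\ne0$. In both cases $u_{\varphi_j}(x,\cdot)\ne0$ for all $x\in N_-$ near $x_1$. At these $x$ the spectrum has at least two points, so $x\in\mathcal O$. Thus the part of $N_-$ near $x_1$ lies in a component $\Omega'$, and $x_1\in\p\Omega'$.

Suppose that $b_{\Omega'}>b_\Omega$. Take $\varphi$ equal to $1$ near $b_{\Omega'}$ and supported in $(b_\Omega,\infty)\setminus K_{\Omega'}$. Then $u_\varphi$ vanishes in $\Omega$, so its Cauchy data on $\Gamma$ vanish. By Lemma~\ref{analytic} it vanishes in $\Omega'$, contrary to the definition of $b_{\Omega'}$. Exchanging the two components, and arguing likewise at the lower endpoints, we get $[a_{\Omega'},b_{\Omega'}]=[a,b]$. By Lemma~\ref{edges}, either $\Sigma_{\Omega'}\subset K_{\Omega'}$ or $\Sigma_{\Omega'}=\Spec u(x_1,\cdot)\subset\Sigma_\Omega$. In both cases $\omega_*\notin\Sigma_{\Omega'}$. So $\Omega'\in\mathscr F$, which proves the claim.

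It follows that $U'=U\cup\{x\in\p U:\nabla\psi(x)\ne0\}$ is open, that $U'\setminus U$ has measure zero, and that $\psi$ and $\nabla\psi$ vanish on $\p U'$. If a continuous $f\in H^1(\R^n)$ vanishes on the boundary of an open set $O$, then $\mathbf 1_Of\in H^1_0(O)$ and $\nabla(\mathbf 1_Of)=\mathbf 1_O\nabla f$. We apply this with $O=U'$ to $\psi$ and to $\nabla\psi$.
\end{proof}

\begin{lemma}\label{unbounded}
Every $\Omega\in\mathscr F$ is unbounded.
\end{lemma}

\begin{proof}
Along a sequence $T\to\infty$, the averages $T^{-1}\int_0^Tu(\cdot,t)e^{\jj\omega_*t}\,dt$ converge weakly in $H^2$ and locally in $C^1$ to some $\psi$. If $\omega_*\notin\Spec u(x,\cdot)$, the integrand has a bounded primitive at $x$, so $\psi(x)=0$. Thus Lemma~\ref{gluing} applies to $\psi$. For the same reason we may replace $u$ in the averages by any $u_\varphi$ with $\varphi=1$ near $\omega_*$. By Lemma~\ref{edges}, in each $\Omega\in\mathscr F$,
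\[
-\Delta\psi=\mu_\Omega\psi,\qquad\mu_\Omega=p(\omega_*)-W_\Omega,\qquad\mu_\Omega\int_\Omega|\psi|^2=\int_\Omega|\nabla\psi|^2.
\]
The last equality holds because $\psi\in H^1_0(\Omega)$.

We now use Pohozaev's multiplier. Let $Z\in C_c^\infty(\R^n,\R^n)$. Multiply $-\Delta(\mathbf 1_U\psi)$ by $Z\cdot\nabla(\mathbf 1_U\bar\psi)$ and integrate by parts, which is allowed since $\mathbf 1_U\psi\in H^2(\R^n)$. We get
\[
\int_U\Big(\Re\sum_{i,j}\p_iZ_j\,\p_i\psi\,\p_j\bar\psi-\tfrac12|\nabla\psi|^2\operatorname{div}Z\Big)=-\frac12\sum_{\Omega\in\mathscr F}\mu_\Omega\int_\Omega|\psi|^2\operatorname{div}Z.
\]
Take $Z=x\chi(x/r)$ with $\chi=1$ near $0$, and let $r\to\infty$. Dominated convergence gives $(1-\frac n2)\int_U|\nabla\psi|^2=-\frac n2\int_U|\nabla\psi|^2$. Hence $\psi=0$ in $U$.

Suppose that $\Omega\in\mathscr F$ is bounded. Take $\varphi=1$ near $\omega_*$, supported outside $K_\Omega\cup\Sigma_\Omega$. Then $u_\varphi(\cdot,t)\in H_0^1(\Omega)$ and $Lu_\varphi=W_\Omega u_\varphi$. Expand $u_\varphi$ in the Dirichlet eigenfunctions of $\Omega$. Being bounded in $t$ and having compact time spectrum, it is a finite sum $\sum_j\psi_j(x)e^{-\jj\omega_jt}$. The frequency $\omega_*\in\{a_\Omega,b_\Omega\}$ must be present, and its coefficient is $\psi$. This contradicts $\psi=0$.
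\end{proof}

By Lemma~\ref{unbounded}, $\inf J_\Omega=0$ for all $\Omega\in\mathscr F$. These intervals overlap, so all $\Omega\in\mathscr F$ share the same $R$, $W$, $H$, and $K=K_\Omega$. By Lemma~\ref{edges}, $W$ is not constant. Take $\varphi=1$ near $\omega_*$, supported outside $K$, and put $w=\mathbf 1_Uu_\varphi$. Then $w\not\equiv0$, and Lemmas~\ref{edges} and~\ref{gluing} give
\begin{equation}\label{free}
Lw=W(\infty)w\quad\text{in }\R^n\times\R.
\end{equation}
Let $\zeta$ be a pole of $W$, and put $h=H(\rho)$, $h_0=H(0+)$. On $U\times\R$,
\[
u=\frac{h-h_0}{h-\zeta}\,u+\frac{h_0-\zeta}{h-\zeta}\,u.
\]
The last term has spectrum in $K$, so $\varphi(\jj\p_t)$ annihilates it. Since $R(h_0)=0$, we have $|h-h_0|\le C\rho^{1/\deg R}$, while $|h-\zeta|$ is bounded below. So the first term is $O(|u|^{1+\epsilon})$ for some $\epsilon\in(0,1)$, and
\begin{equation}\label{Lr}
w,\ \p_tw\in L^\infty(\R,L^r(\R^n)),\qquad r=2/(1+\epsilon)<2.
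\end{equation}
The next lemma therefore contradicts the assumption $\mathcal O\ne\emptyset$.

\begin{lemma}
One has $w\equiv0$.
\end{lemma}

\begin{proof}
Leave aside for now the Klein--Gordon equation with $n=1$ and $W(\infty)=-m^2$. In all other cases, each real branch $\omega(\xi)$ of $p(\omega)=|\xi|^2+W(\infty)$ is smooth and has nonzero Hessian on an open set of full measure in its domain. For smooth $g$ with compact support in that set, put
\[
\chi(x,t)=\int g(\xi)e^{\jj(\xi\cdot x-\omega(\xi)t)}\,d\xi.
\]
The $L^2$ norm of $\chi(\cdot,t)$ is constant, and its $L^\infty$ norm tends to zero as $t\to\infty$ by van der Corput's lemma. So $\chi(\cdot,t)\to0$ in the space dual to $L^r$. By \eqref{free}, the pairing $\int w\bar\chi\,dx$, respectively $\int(w_t\bar\chi-w\bar\chi_t)\,dx$, is conserved. By \eqref{Lr} it is zero. Hence $\hat w(\xi,t)=0$ for almost all $\xi$ at which the branches are real. For the remaining $\xi$, the function $\hat w(\xi,\cdot)$ is a combination of a growing and a decaying exponential, and it vanishes because $w\in L^\infty(\R,L^2)$.

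In the remaining case \eqref{free} is the one-dimensional wave equation. Put $u_+=u_t+u_x$. With $F$ from \eqref{def-F}, the equation for $u$ gives
\[
(\p_t-\p_x)|u_+|^2+(\p_t+\p_x)F(\rho)=0.
\]
Hence, for every $y\in\R$,
\[
\frac d{dt}\int_{t+y}^\infty\big(|u_+|^2+F(\rho)\big)\,dx=-2|u_+(t+y,t)|^2.
\]
So $\int|u_+(t+y,t)|^2\,dt$ is bounded uniformly in $y$. The translates $u(x+T,t+T)$ are precompact in $C^1_{\rm loc}$. Any limit $u_\infty$ as $T\to\infty$ is thus a solution in $L^\infty(\R,H^1)$ with $(\p_t+\p_x)u_\infty=0$. The equation then gives $(m^2+\alpha(|u_\infty|^2))u_\infty=0$. Since $m^2+\alpha$ does not vanish identically near zero, $u_\infty=0$.

It follows that $w(x+T,t+T)\to0$ locally uniformly. But $(\p_t-\p_x)w$ depends only on $x-t$, so it must vanish. By symmetry $(\p_t+\p_x)w=0$. Thus $w$ is constant, and hence zero.
\end{proof}

We have proved that $\mathcal O=\emptyset$. So $V=V(x)$ is bounded and independent of time, and $u(x,t)=\phi(x)e^{-\jj\omega(x)t}$ with $\omega(x)\in I_0$. We may assume that $u\not\equiv0$. On a ball where $\phi\ne0$, the function $\omega=\jj u_t/u$ is $C^1$. Since $\nabla u$ is bounded in time, $\omega$ equals a constant $\omega_0$ on this ball. The function $w=(\jj\p_t-\omega_0)u$ vanishes there and satisfies
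\[
\Delta w=\big(V(x)-p(\omega(x))\big)w\quad\text{in }\R^n.
\]
By Theorem~\ref{ucp}, $w\equiv0$. So (i) holds, and Theorem~\ref{main} is proved. \qed

\subsection{Absence and existence of traveling waves}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that (ii) occurs. Then $\mathcal O\ne\emptyset$, so there is a component of type (T) by Section~\ref{sect-R}. Section~\ref{sect-T} then gives
\begin{equation}\label{H-phi}
H\big(\phi(y)^2\big)=d_0+C|y|^2,\qquad C>0.
\end{equation}

(a) We may assume that $\epsilon<\phi(0)^2$. By the monodromy theorem, $H(e^z)$ extends to a holomorphic map $\Phi$ from $\{\Re z<\log\epsilon\}$ to $S=\C$, with $R(\Phi(z))=e^z$.

If $\Phi$ is injective, Koebe's growth theorem gives $\Phi(z)=O(z^2)$ as $z\to-\infty$ along $\R$. By \eqref{H-phi}, $\phi$ decays exponentially. This is impossible, since $\hat\phi$ has compact support.

Suppose that $\Phi$ is not injective. Whenever $\Phi(z_1)=\Phi(z_2)$, we have $z_1-z_2\in2\pi\jj\mathbb Z$. This difference is a period of $\Phi$, because $R'\ne0$ on the range of $\Phi$. Hence $\Phi(z)=\Phi_1(e^{z/N})$ for some integer $N\ge1$, with $\Phi_1$ injective on a punctured disc. By \eqref{H-phi}, $\Phi_1$ is unbounded at the puncture, so it has a pole there. Then $|R|<\epsilon$ near infinity, contrary to Liouville's theorem.

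(b) Let $r=|y|$. Since $\phi\in L^2$ is radially decreasing, $\phi^2=o(r^{-n})$, and so $|\alpha(\phi^2)|=o(r^{-n})$. For $2\le n\le4$, the function $\phi_1=r^{-n/2}+r^{-n/2-1}$ satisfies $\Delta\phi_1\ge cr^{-n}\phi_1$ for large $r$, with $c>0$. The maximum principle for $\Delta-|\alpha(\phi^2)|$ gives $\phi\ge c'\phi_1$ near infinity, with $c'>0$. But $\phi_1$ is not square integrable there.

(c) This follows from $\int|\nabla\phi|^2+\int\alpha(\phi^2)\phi^2=0$.
\end{proof}

\begin{remark}\label{massless}
The condition $m>0$ was needed only to exclude $|v|>1$ for $n=1$; the case $|v|=1$ is excluded as soon as $F\not\equiv0$ near zero. So Theorem~\ref{main} holds for $m=0$ when $n\ge2$. For $m=0$ and $n=1$, a solution other than \eqref{standing} still has the form $e^{-\jj\mu t}\psi(x-vt)$ with $v\ne0$. Here $\hat\psi$ has compact support and $|\psi|$ satisfies \eqref{H-phi}. The proof of Corollary~\ref{cor}(a) applies unchanged, so its conclusion holds for all $m\ge0$ and $n\ge1$.
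\end{remark}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $\chi_1\ne0$ be a real even Schwartz function on $\R$ with compact spectrum, and put
\[
\chi(x)=\int_{|x|}^\infty r\chi_1(r)^2\,dr,\qquad x\in\R^n.
\]
This is an even entire function of exponential type evaluated at $|x|$. So $\chi$ is a positive, radial, strictly decreasing Schwartz function, and $\hat\chi$ has compact support by the Paley--Wiener theorem.

Let $g(x)=(1+|x|^2)^{-n/2}$ and $\phi=g*\chi$. Then $\phi\in H^1$ is positive and radial, and $\hat\phi$ has compact support. Let $y'$ be the reflection of $y$ in the hyperplane $y_1=0$. For $x_1>0$,
\[
\p_1\phi(x)=\int_{y_1>0}\p_1\chi(y)\big(g(x-y)-g(x-y')\big)\,dy<0.
\]
Also $\Delta\phi(0)=-\int\nabla g\cdot\nabla\chi<0$. Thus $\phi^2$ is a smooth function of $r^2=|x|^2\ge0$ with negative derivative, and
\begin{equation}\label{def-alpha}
\alpha(\phi^2)=\Delta\phi/\phi
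\end{equation}
defines $\alpha\in C^\infty((0,\phi(0)^2])$. Extend it to larger $\tau$ as a bounded smooth function.

Taylor expansion of $g(x-y)$ in $y$ gives an asymptotic series $\phi\sim r^{-n}\sum_{j\ge0}c_jr^{-2j}$ as $r\to\infty$, with $c_0>0$, which can be differentiated termwise. So
\[
\phi^{2/n}=c_0^{2/n}r^{-2}+\dots\qquad\text{and}\qquad\Delta\phi/\phi=2nr^{-2}+\dots
\]
are smooth functions of $r^{-2}\ge0$. Hence $\alpha$ is a smooth function of $\tau^{1/n}$ near zero, and $\alpha(\tau)\sim C\tau^{1/n}$ with $C>0$. Assumption~\ref{ass} holds, and for $n=1$ we have $\alpha\in C^\infty([0,\infty))$.

For $n\ge5$ one may instead take the Newtonian potential $\phi=(-\Delta)^{-1}\chi$. It is positive and radial, $\hat\phi$ has compact support, $\Delta\phi(0)<0$, and
\[
\phi'(r)=-r^{1-n}\int_0^r\varrho^{n-1}\chi(\varrho)\,d\varrho<0.
\]
Near infinity, $\phi$ differs from a positive multiple of $r^{2-n}$ by a function which decays rapidly with all derivatives. In particular $\phi\in H^1$. Now \eqref{def-alpha} reads $\alpha(\phi^2)=-\chi/\phi$. This $\alpha$ is smooth and negative on $(0,\phi(0)^2]$ and vanishes at zero with all derivatives. We extend it as before.

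In each case the waves \eqref{boost}, with $v\ne0$ and $\omega_0=0$, respectively $\omega_0=\pm m$, are solutions of type (ii).
\end{proof}

\end{document}
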